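\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{ppsn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Wf}{\mathfrak{W}}
\newcommand{\bh}{\mathcal{B}(\Hcal)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of positivity of SSF and the BMV theorem]
{A short proof of the positivity of spectral shift functions and of the infinite-dimensional BMV theorem}
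\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Pradhan and Skripka on the sign of higher order spectral shift functions and on the Bessis--Moussa--Villani property in infinite dimensions. Both follow from a formula that writes the trace of an operator Taylor remainder as an integral of scalar Taylor remainders against a positive measure on the plane. The formula also proves the existence of the spectral shift functions of order $n\ge3$, with the sharp bound on their $L^1$-norm.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper contains an elementary proof of the two main results of C.~Pradhan and A.~Skripka in \cite{PS}. One is an infinite-dimensional form of the BMV conjecture, and the other determines the sign of the spectral shift functions of all orders.

D.~Bessis, P.~Moussa, and M.~Villani \cite{BMV} predicted that, for self-adjoint matrices $H$ and $V\ge0$, the function $t\mapsto\Tr(e^{-H-tV})$ is the Laplace transform of a positive measure. H.~Stahl \cite{Stahl} proved this; see also \cite{Eremenko}. In \cite[Theorems 5.1 and 5.4]{PS} the result is carried over to semi-bounded operators and Schatten class perturbations. In particular, $\Tr(e^{-H}-e^{-H-tV})$ has a L\'evy--Khintchine representation when $V\ge0$ is of trace class.

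The second result requires some notation. Throughout, $H$ is a possibly unbounded self-adjoint operator in a separable complex Hilbert space $\Hcal$, and $J_H$ is the convex hull of its spectrum, a closed interval. The perturbation $V$ is a self-adjoint element of a Schatten--von Neumann ideal $(\Scal^n,\|\cdot\|_n)$. We write $\Wcal_k(\R)$ for the set of $f\in C^k(\R)$ such that $f^{(k)}$ is the Fourier transform of an integrable function, and we put $\Wf_n=\bigcap_{k=1}^n\Wcal_k(\R)$. For $f\in\Wf_n$, let
\begin{align*}
\Rcal_n(f,H,V)=f(H+V)-\sum_{k=0}^{n-1}\frac1{k!}\,\frac{d^k}{dt^k}f(H+tV)\Big|_{t=0}.
\end{align*}
The next theorem is due to Krein \cite{Krein} for $n=1$, to Koplienko \cite{Koplienko} for $n=2$, and to Potapov, Skripka, and Sukochev \cite{PSS} for $n\ge3$.

\begin{thm}\label{thm:existence}
Let $n\in\N$ and $V=V^*\in\Scal^n$. Exactly one function $\eta_{n,H,V}\in L^1(\R)$ satisfies
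\begin{align}\label{eq:trace}
\Tr\big(\Rcal_n(f,H,V)\big)=\int_\R f^{(n)}(\lambda)\,\eta_{n,H,V}(\lambda)\,d\lambda
\end{align}
for all $f\in\bigcap_{k=0}^n\Wcal_k(\R)$.
\end{thm}

According to \cite[Theorem 4.1]{PS}, the spectral shift function $\eta_{n,H,V}$ is nonnegative for even $n$, and for odd $n$ it has the sign of $V$ whenever $V$ has a sign. The proof there has two substantial inputs. The first is Hein\"avaara's theorem on the derivatives of $\Tr f(H+tV)$ for matrices \cite[Corollary 1.2]{Hei}, which contains Stahl's theorem. It is deduced from the tracial joint spectral measure, whose positivity comes from a long computation of a distributional Fourier transform. The second input is the Schatten norm estimate for multilinear operator integrals from \cite{PSS}, which is used to reach unbounded $H$. The sequel \cite{PS2}, on relatively Schatten perturbations, also relies on multilinear operator integration. P\u{a}unescu, R\u{a}dulescu, and Thom \cite{PRT} have recently constructed Hein\"avaara's measure in a different way, for positive elements of a finite von Neumann algebra, by means of moment identities, a count of words, and a positivity criterion for distributions.

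We use neither of the two inputs. We construct a positive measure $M$ on the plane such that, for $n\ge2$,
\begin{align}\label{eq:key}
\Tr\big(\Rcal_n(f,H,tV)\big)=t^2\int\Rcal_{n-2}(f'',h,tv)\,dM(h,v),\qquad t\in\R.
\end{align}
Here $\Rcal_k(g,h,v)=g(h+v)-\sum_{0\le j<k}g^{(j)}(h)v^j/j!$ is the Taylor remainder of a scalar function. The sign of $\eta_{n,H,V}$ can then be read off from the scalar Taylor formula (see Theorem~\ref{thm:ssf}). For $n\ge3$, Theorem~\ref{thm:existence} is obtained along the way, with the bound $\|\eta_{n,H,V}\|_{L^1}\le\|V\|_n^n/n!$. The BMV results are recovered in Theorem~\ref{thm:bmv}.

The closest earlier works are \cite{DLV} and \cite{PRT}. The measure of Lemma~\ref{lem:pencil} was introduced by Dinh, Le, and Vuong \cite[Lemma 3.2]{DLV}, who used it to represent the trace difference between a matrix pencil and its pinching by a positive planar measure. Its description on the real axis, and the conversion of that description into an eigenvalue count by Sylvester's law, are in \cite[Sections 3 and 4]{PRT}; the same counting device appears in \cite{YG}. The matrix case of \eqref{eq:key} is a close relative of the representations in \cite{Hei,DLV}, and we claim no priority for it as a statement. Our contribution is the short route. Lemma~\ref{lem:pencil} follows from writing each eigenvalue as a quotient of two quadratic forms, one Laplace transform then gives \eqref{eq:key} for matrices, and in this form the identity passes to arbitrary $H$ by a single approximation in norm.

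Section~\ref{sec:prelim} recalls the Dyson formula for operator derivatives. Formula \eqref{eq:key} is proved in Section~\ref{sec:planar}. It is applied to spectral shift functions in Section~\ref{sec:ssf} and to the BMV problem in Section~\ref{sec:bmv}.

\section{Derivatives of operator functions}\label{sec:prelim}

In this section we record the few facts about operator derivatives that we need. They are standard (see, e.g., \cite{ST19}), and the proof is included for completeness.

We normalize the Fourier transform so that $g(x)=\int_\R\widehat g(\xi)e^{i\xi x}\,d\xi$. For $k\in\N$ and $f\in\Wcal_k(\R)$, define
\begin{align}
\label{eq:E}
E_k(\xi,H,V)&=\int_{\Delta_k}e^{is_0\xi H}Ve^{is_1\xi H}\cdots Ve^{is_k\xi H}\,ds_1\cdots ds_k,\\
\nonumber
D_k(f,H,V)&=k!\int_\R\widehat{f^{(k)}}(\xi)\,E_k(\xi,H,V)\,d\xi,
\end{align}
where the simplex $\Delta_k=\{s_j\ge0,\ s_0+\dots+s_k=1\}$ has measure $1/k!$. If $f$ is unbounded, then $f(H+tV)-f(H)$ denotes the bounded extension of this difference from the domain of $H$.

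\begin{lma}\label{lem:dyson}
Let $n\in\N$, $f\in\Wf_n$, and $V=V^*\in\Scal^n$.
\begin{enumerate}[(i)]
\item The map $t\mapsto f(H+tV)-f(H)$ is of class $C^n$ in the operator norm, its $k$th derivative is $D_k(f,H+tV,V)$ for $1\le k\le n$, and
\begin{align}\label{eq:taylor}
\Rcal_n(f,H,tV)=\frac{t^n}{(n-1)!}\int_0^1(1-s)^{n-1}D_n(f,H+stV,V)\,ds.
\end{align}
\item The operators $D_n(f,H+K,V)$ and $\Rcal_n(f,H+K,V)$ are continuous $\Scal^1$-valued functions of the self-adjoint pair $(K,V)\in\bh\times\Scal^n$, where $\bh$ is the space of bounded operators with the operator norm.
\item If $n=1$, then $\Tr D_1(f,H,V)=\Tr(f'(H)V)$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) The Dyson series
\[
e^{i\xi(H+\tau V)}=e^{i\xi H}+\sum_{k\ge1}(i\xi\tau)^kE_k(\xi,H,V),
\]
applied with $H+tV$ in place of $H$, shows that the $k$th derivative of $t\mapsto e^{i\xi(H+tV)}$ is $k!\,(i\xi)^kE_k(\xi,H+tV,V)$. Its norm is at most $|\xi|^k\|V\|^k$. By the spectral theorem and Fubini's theorem,
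\[
f(H+tV)-f(H)=\int_\R\widehat{f'}(\xi)\,\frac{e^{i\xi(H+tV)}-e^{i\xi H}}{i\xi}\,d\xi
\]
on the domain of $H$. Since $(i\xi)^{k-1}\widehat{f'}=\widehat{f^{(k)}}$ is integrable for $k\le n$, we may differentiate $n$ times under the integral. Now \eqref{eq:taylor} is Taylor's formula.

(ii) The map $s\mapsto e^{isH}V$ and its adjoint are continuous in $\Scal^n$, because finite-rank operators are dense in $\Scal^n$. By H\"older's inequality, the product in \eqref{eq:E} with $k=n$ is therefore $\Scal^1$-continuous in $(s,\xi)$, and its trace norm is at most $\|V\|_n^n$. With $H+K$ in place of $H$, it is also $\Scal^1$-continuous in $(K,V)$, since $\|e^{is(H+K)}-e^{is(H+K')}\|\le|s|\,\|K-K'\|$. Dominated convergence gives the claim for $D_n$ and then, by \eqref{eq:taylor}, for $\Rcal_n$.

(iii) By cyclicity of the trace, $\Tr E_1(\xi,H,V)=\Tr(e^{i\xi H}V)$.
\end{proof}

\section{Planar representation of Taylor remainders}\label{sec:planar}

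In this section we prove \eqref{eq:key}, first for matrices and then in general.

We use the classical theorem of Nevanlinna and Stieltjes in the following form (see \cite[Section 3.4]{Teschl}). Let $m$ be holomorphic in the upper half-plane, with $\im m\le0$ and $|m(z)|\le C/\im z$. Then $m(z)=\int_\R(z-h)^{-1}d\omega(h)$ for a finite positive measure $\omega$, and $\omega$ vanishes on each open interval to which $m$ extends continuously with real values.

For self-adjoint $X$, let $X_+$ be its positive part, and let $N(X)$ be the number of its positive eigenvalues, counted with multiplicity.

\begin{lma}[cf.\ \cite{DLV,PRT}]\label{lem:pencil}
Let $\dim\Hcal<\infty$, and let $A$ be self-adjoint and invertible. For $x>\max J_H$, put
\[
m_A(x)=\Tr\big((x-H)^{-1/2}A(x-H)^{-1/2}\big)_+.
\]
There is a positive measure $\omega_A$ on $J_H$, of mass $\Tr A_+$, such that
\begin{align}\label{eq:pencil}
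\int\frac{d\omega_A(h)}{x-h}=m_A(x)=\int_0^\infty N\big(A+q(H-x)\big)\,dq,\qquad x>\max J_H.
\end{align}
\end{lma}

\begin{proof}
Let $X=(x-H)^{-1/2}A(x-H)^{-1/2}$. We have $\Tr X_+=\int_0^\infty N(X-q)\,dq$, and $X-q$ is congruent to $A+q(H-x)$. Sylvester's law of inertia gives the second equality.

Now let $z\in\C\setminus J_H$, and let $q$ be an eigenvalue of the invertible operator $(z-H)^{-1}A$, with unit eigenvector $u$. From $Au=q(z-H)u$ we get
\begin{align}\label{eq:quotient}
q=\frac{\alpha}{z-h},\qquad\text{where }\ \alpha=\langle Au,u\rangle\in\R\setminus\{0\},\quad h=\langle Hu,u\rangle\in J_H.
\end{align}
Let $m(z)$ be the sum, with algebraic multiplicities, of the eigenvalues for which $\alpha>0$.

We check that $m$ is well defined and holomorphic on $\C\setminus J_H$. If $z_0\notin J_H$, then the segment $z_0-J_H$ misses the origin. Hence there is $\theta\in\C$ such that $\re\big(\theta/(z-h)\big)>0$ for all $h\in J_H$ and all $z$ near $z_0$. For such $z$, the number $\re(\theta q)$ has the sign of $\alpha$. Thus this sign does not depend on the choice of $u$, no eigenvalue lies on the line $\re(\theta q)=0$, and $m(z)$ is the sum of the eigenvalues on one side of that line. By continuity of the spectrum, near $z_0$ we have
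\[
m(z)=\frac1{2\pi i}\oint q\,\Tr\big(q-(z-H)^{-1}A\big)^{-1}dq
\]
with a fixed contour, so $m$ is holomorphic.

By \eqref{eq:quotient}, $m$ is real on $\R\setminus J_H$, and in the upper half-plane it satisfies $\im m\le0$ and $|m(z)|\le\|A\|\dim\Hcal/\im z$. Therefore $m(z)=\int(z-h)^{-1}d\omega_A(h)$ on $\C\setminus J_H$, for a finite positive measure $\omega_A$ on $J_H$. If $z=x>\max J_H$, then $\alpha>0$ means $q>0$, and $(x-H)^{-1}A$ is similar to $X$. Hence $m(x)=m_A(x)$. Finally, the mass of $\omega_A$ is $\lim_{x\to\infty}x\,m_A(x)=\Tr A_+$.
\end{proof}

For compact self-adjoint $V$, define
\[
\kappa_V(v)=\begin{cases}\Tr(V-v)_+,&v>0,\\ \Tr(v-V)_+,&v<0.\end{cases}
\]
This function is locally bounded on $\R\setminus\{0\}$ and vanishes for $|v|>\|V\|$. It vanishes for all $v<0$ if $V\ge0$, and for all $v>0$ if $V\le0$. Summing over the eigenvalues of $V$ gives
\begin{align}\label{eq:moment}
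\int_\R|v|^{n-2}\kappa_V(v)\,dv=\frac{\|V\|_n^n}{n(n-1)},\qquad n\ge2.
\end{align}

\begin{ppsn}\label{prop:matrix}
Let $\dim\Hcal<\infty$. There is a positive measure $M$ on $J_H\times\R$, with second marginal $\kappa_V(v)\,dv$, such that for all $f\in C^2(\R)$ and $t\in\R$,
\begin{align}\label{eq:matrix}
\Tr\big(f(H+tV)-f(H)-tf'(H)V\big)=t^2\int f''(h+tv)\,dM(h,v).
\end{align}
\end{ppsn}

\begin{proof}
Omitting the finitely many $v\in\sigma(V)$, set
\[
dM(h,v)=\begin{cases}d\omega_{V-v}(h)\,dv,&v>0,\\ d\omega_{v-V}(h)\,dv,&v<0.\end{cases}
\]
This defines a measure because $A\mapsto\omega_A$ is weakly continuous: $m_A(x)$ and $\Tr A_+$ are continuous in $A$, and the functions $h\mapsto(x-h)^{-1}$, $x>\max J_H$, span a dense subspace of $C(J_H)$. By Lemma~\ref{lem:pencil}, $M$ has the stated marginal. In particular, it is finite and compactly supported.

Let $y>0$ and $x>\max J_H$. Every self-adjoint $X$ satisfies
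\[
\Tr e^{yX}=y\int_\R e^{yv}N(X-v)\,dv.
\]
Take $X=V+q(H-x)$, integrate over $q>0$, and substitute $r=yq$. By Tonelli's theorem and \eqref{eq:pencil},
\[
\int_0^\infty e^{-rx}\,\Tr e^{rH+yV}\,dr=y^2\int_\R e^{yv}\,m_{V-v}(x)\,dv.
\]
For $v<0$ we insert $m_{V-v}(x)=m_{v-V}(x)+\Tr\big((x-H)^{-1}(V-v)\big)$, which follows from $X_+=(-X)_++X$. The right-hand side becomes
\[
\Tr\big((x-H)^{-1}(I+yV)\big)+y^2\int\frac{e^{yv}}{x-h}\,dM(h,v).
\]
By uniqueness of the Laplace transform,
\[
\Tr e^{rH+yV}=\Tr\big(e^{rH}(I+yV)\big)+y^2\int e^{rh+yv}\,dM(h,v)
\]
for $r,y>0$. Both sides are entire, so this holds for all $r,y\in\C$. Putting $y=rt$ and comparing powers of $r$ gives \eqref{eq:matrix} for polynomials. The general case follows because polynomials are dense in $C^2$ of a compact interval.
\end{proof}

\begin{thm}\label{thm:planar}
Let $n\ge2$, let $H$ be self-adjoint in $\Hcal$, and let $V=V^*\in\Scal^n$. There is a positive measure $M$ on $J_H\times(\R\setminus\{0\})$, with second marginal at most $\kappa_V(v)\,dv$, such that \eqref{eq:key} holds for all $f\in\Wf_n$ and $t\in\R$.
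\end{thm}

\begin{proof}
Step 1: $\dim\Hcal<\infty$. Take $M$ from Proposition~\ref{prop:matrix}. By \eqref{eq:matrix}, the two sides of \eqref{eq:key} differ by a polynomial in $t$ of degree less than $n$. Both sides are $O(t^n)$ as $t\to0$, so this polynomial is zero.

\smallskip
Step 2: the general case. For $j\in\N$, choose a Borel map $\varphi_j:\sigma(H)\to\sigma(H)$ with countably many values such that $|\varphi_j(h)-h|\le1/j$. Then $H_j=\varphi_j(H)$ has an orthonormal basis of eigenvectors, and $\|H_j-H\|\le1/j$. Let $P_j$ be the projection onto the span of finitely many of these vectors, so many that $V_j=P_jVP_j$ satisfies $\|V_j-V\|_n\le1/j$. By Lemma~\ref{lem:dyson}(ii),
\begin{align}\label{eq:lhs}
\Tr\big(\Rcal_n(f,H_j,tV_j)\big)\to\Tr\big(\Rcal_n(f,H,tV)\big).
\end{align}

The subspace $P_j\Hcal$ reduces $H_j$ and $V_j$, and $V_j$ vanishes on its complement. Step 1, applied in $P_j\Hcal$, therefore gives \eqref{eq:key} for the pair $(H_j,V_j)$, with a measure $M_j$ on $J_H\times(\R\setminus\{0\})$. Its second marginal has density $\kappa_{V_j}$, and $\kappa_{V_j}\le\kappa_V$ by the min-max principle. Thus the $M_j$ are uniformly bounded on compact subsets of $J_H\times(\R\setminus\{0\})$, and a subsequence converges vaguely on this space to a positive measure $M$. The mass of an open set cannot increase in a vague limit, so the second marginal of $M$ is at most $\kappa_V(v)\,dv$.

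The function $F(h,v)=\Rcal_{n-2}(f'',h,tv)$ is continuous, and for $|v|\le\|V\|$,
\[
|F(h,v)|\le|tv|^{n-2}\max\big\{|f^{(n)}(\lambda)|:\ |\lambda-h|\le|t|\,\|V\|\big\}.
\]
The maximum is bounded, and it tends to zero as $|h|\to\infty$ by the Riemann--Lebesgue lemma. In view of \eqref{eq:moment}, the integrals of $|F|$ over $\{|h|>R\}\cup\{|v|<1/R\}$ with respect to $M_j$ and $M$ tend to zero as $R\to\infty$, uniformly in $j$. Hence $\int F\,dM_j\to\int F\,dM$ along the subsequence. Together with \eqref{eq:lhs}, this proves \eqref{eq:key}.
\end{proof}

After a cutoff of $f$, the following consequence contains \cite[Corollary 1.2]{Hei} and \cite[Theorems 3.3 and 3.4]{PS}. We need it only in Section~\ref{sec:bmv}.

\begin{cor}\label{cor:derivative}
Let $n\in\N$ and $V=V^*\in\Scal^n$, and let $f\in\Wf_n$ satisfy $f^{(n)}\ge0$ on $J_H$. If $n$ is even or $V\ge0$, then $\Tr D_n(f,H,V)\ge0$.
\end{cor}

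\begin{proof}
For $n=1$, use Lemma~\ref{lem:dyson}(iii). For $n\ge2$, divide \eqref{eq:key} by $t^n$ and let $t\to0$. Using Lemma~\ref{lem:dyson} on the left, and \eqref{eq:moment} with dominated convergence on the right, we obtain
\[
\Tr D_n(f,H,V)=n(n-1)\int f^{(n)}(h)\,v^{n-2}\,dM(h,v).
\]
Under either hypothesis, $v^{n-2}\ge0$ almost everywhere with respect to $M$.
\end{proof}

\section{Sign of spectral shift functions}\label{sec:ssf}

In this section we prove \cite[Theorem 4.1]{PS}, which consists of assertions (i) and (ii) below. For $n\ge3$ the proof constructs $\eta_{n,H,V}$, so it does not rely on Theorem~\ref{thm:existence}.

\begin{thm}\label{thm:ssf}
Let $n\in\N$, let $H$ be self-adjoint in $\Hcal$, and let $V=V^*\in\Scal^n$. The spectral shift function has the following properties almost everywhere.
\begin{enumerate}[(i)]
\item For even $n$, we have $\eta_{n,H,V}\ge0$.
\item For odd $n$, we have $\eta_{n,H,V}\ge0$ if $V\ge0$, and $\eta_{n,H,V}\le0$ if $V\le0$.
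\item For $n\ge3$, with $M$ as in Theorem~\ref{thm:planar},
\begin{align}\label{eq:eta}
\eta_{n,H,V}(\lambda)=\frac1{(n-3)!}\int_{\Omega_\lambda}(\sgn v)^n\,|h+v-\lambda|^{n-3}\,dM(h,v),
\end{align}
where $\Omega_\lambda$ is the set of $(h,v)$ such that $\lambda$ lies strictly between $h$ and $h+v$. Moreover, $\|\eta_{n,H,V}\|_{L^1}\le\|V\|_n^n/n!$.
\end{enumerate}
\end{thm}

\begin{proof}
A finite complex measure $\rho$ on $\R$ is determined by the integrals $\int f^{(n)}d\rho$, $f\in C_c^\infty(\R)$. Indeed, if they all vanish, then $\rho$ is a polynomial as a distribution, and so it is zero. It therefore suffices to represent the left-hand side of \eqref{eq:trace} by a finite measure with the asserted properties.

Let $n\ge3$, and let $\eta$ denote the right-hand side of \eqref{eq:eta}. By Tonelli's theorem and \eqref{eq:moment}, the integral defining $\eta(\lambda)$ converges absolutely for almost every $\lambda$, and
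\[
\|\eta\|_{L^1}\le\frac1{(n-2)!}\int|v|^{n-2}\,dM(h,v)\le\frac{\|V\|_n^n}{n!}.
\]
Insert the scalar Taylor formula
\[
\Rcal_{n-2}(f'',h,v)=\frac1{(n-3)!}\int_h^{h+v}(h+v-\lambda)^{n-3}f^{(n)}(\lambda)\,d\lambda
\]
into \eqref{eq:key} with $t=1$. By Fubini's theorem, $\eta$ satisfies \eqref{eq:trace} for all $f\in\Wf_n$. This proves (iii). Assertions (i) and (ii) follow from \eqref{eq:eta}, because $M$ is positive, is carried by $\{v>0\}$ if $V\ge0$, and is carried by $\{v<0\}$ if $V\le0$.

For $n=2$, formula \eqref{eq:key} shows that $\eta_{2,H,V}(\lambda)\,d\lambda$ is the image of the finite positive measure $M$ under $(h,v)\mapsto h+v$.

For $n=1$, Lemma~\ref{lem:dyson} gives the Birman--Solomyak formula \cite{BS}
\[
\Tr\big(\Rcal_1(f,H,V)\big)=\int_0^1\Tr\big(f'(H+sV)V\big)\,ds.
\]
The right-hand side is a bounded linear functional of $f'\in C_0(\R)$. It is positive if $V\ge0$ and negative if $V\le0$, and so is the measure that represents it.
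\end{proof}

The bound in (iii) is an equality when $\dim\Hcal=1$, so the constant $1/n!$ cannot be improved.

\section{BMV theorem in infinite dimensions}\label{sec:bmv}

In this section we deduce \cite[Theorems 5.1 and 5.4]{PS} from Corollary~\ref{cor:derivative}. As in \cite{PS}, the link is Bernstein's theorem \cite[Theorem 1.4]{SSV}: if $\psi\in C^\infty([0,\infty))$ satisfies $(-1)^k\psi^{(k)}\ge0$ for all $k\ge0$, then $\psi$ is the Laplace transform of a unique positive measure on $[0,\infty)$, and this measure has mass $\psi(0)$.

In \cite{PS}, the function $f$ below is given on the closed convex hull of $\bigcup_{t\ge0}\sigma(H+tV)$. Apart from the trivial case $V=0$, that set is our half-line $[a,\infty)$.

\begin{thm}\label{thm:bmv}
Let $n\in\N$, let $H$ be self-adjoint in $\Hcal$ with $a=\inf\sigma(H)>-\infty$, and let $0\le V\in\Scal^n$. Suppose that $f\in C^\infty([a,\infty))$ and that $(-1)^{k-1}f^{(k)}\ge0$ for all $k\ge n$. For unbounded $H$, suppose in addition that $f$ is the restriction of a function in $\bigcap_{k\ge1}\Wcal_k(\R)$.
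\begin{enumerate}[(i)]
\item There is a unique finite positive measure $\nu$ on $[0,\infty)$ such that
\[
(-1)^{n-1}\Tr\Big(\frac{d^n}{dt^n}f(H+tV)\Big)=\int_{[0,\infty)}e^{-ts}\,d\nu(s),\qquad t\ge0.
\]
\item If $n=1$, there is a unique pair consisting of a number $b\ge0$ and a positive measure $\mu$ on $(0,\infty)$ such that $\int\min(1,s)\,d\mu(s)<\infty$ and
\begin{align}\label{eq:LK}
\Tr\big(f(H+tV)-f(H)\big)=bt+\int_{(0,\infty)}(1-e^{-ts})\,d\mu(s),\qquad t\ge0.
\end{align}
\end{enumerate}
\end{thm}

\begin{proof}
(i) Fix $T>0$. If $H$ is unbounded, let $g$ be the given extension of $f$. If $H$ is bounded, let $g\in C_c^\infty(\R)$ agree with $f$ on $[a,\|H\|+T\|V\|+1]$. In both cases, for $0\le t<T$, the functions $f$ and $g$ agree on $J_{H+tV}$ together with all their derivatives.

For $k\ge n$ we have $V\in\Scal^k$. By Lemma~\ref{lem:dyson}, the derivative $\frac{d^k}{dt^k}f(H+tV)=D_k(g,H+tV,V)$ is $\Scal^1$-continuous on $[0,T)$. Let $\psi_k(t)$ be its trace. Taking traces in the fundamental theorem of calculus gives $\psi_k'=\psi_{k+1}$. Corollary~\ref{cor:derivative}, applied to $(-1)^{k-1}g$ and $H+tV$, gives $(-1)^{k-1}\psi_k\ge0$. Since $T$ is arbitrary, Bernstein's theorem applies to $(-1)^{n-1}\psi_n$.

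(ii) By \eqref{eq:taylor}, the left-hand side of \eqref{eq:LK} equals $\int_0^t\psi_1(\tau)\,d\tau$. Integrating the identity in (i) gives \eqref{eq:LK} with $b=\nu(\{0\})$ and $d\mu(s)=s^{-1}d\nu(s)$. Here $\int s\,d\mu(s)<\infty$. Conversely, differentiating any representation \eqref{eq:LK} at $t>0$ shows that the measure $b\,\delta_0+s\,d\mu(s)$ has Laplace transform $\psi_1$. It therefore equals $\nu$, which proves uniqueness.
\end{proof}

The theorem applies with $n=1$ to $f(x)=-e^{-x}$ and to $f(x)=-(x-c)^{-r}$, where $c<a$ and $r>0$. Indeed, after a smooth cutoff to the left of $a$, all derivatives of positive order of these functions lie in $L^2(\R)$, and hence have integrable Fourier transforms. This gives \cite[Corollary 5.2]{PS}. When $\dim\Hcal<\infty$, the first choice shows that the derivatives of the positive function $t\mapsto\Tr(e^{-H-tV})$ alternate in sign, which is Stahl's theorem.

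\end{document}
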